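\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Modular exterior and symmetric powers]{Modular exterior and symmetric
powers:\\ the $p$-parts of their Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glasby, Praeger and Xia proved that, in characteristic $p$, the greatest common
divisor of the Jordan block sizes of $J_r\otimes J_s$ has the same $p$-part as
$\lcm(r,s)$. We determine this $p$-part for every tensor product of exterior and
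symmetric powers of unipotent Jordan blocks, with no restriction on the prime,
the block sizes or the degrees. For $\Lambda^kJ_r$ it is the $p$-part of
$r/\gcd(r,k)$, apart from an explicit family of exceptions when $p$ is odd. The
proof uses a reduction formula for exterior algebras in the Verlinde category,
and does not need the Jordan form itself.
\end{abstract}

\maketitle
\centerline{AMS Subject Classification (2020): 15A69, 15A21, 20C20, 18M20}

\section{Introduction}

Let $F$ be a field of prime characteristic $p$. A \emph{module} will be a
finite-dimensional $F$-space with a unipotent operator $g$, that is, a module
for a sufficiently large cyclic $p$-group $\langle g\rangle$. Let $V_r$ be the
module on which $g$ acts as the $r\times r$ Jordan block $J_r$, and let $V_0=0$.
Field extensions do not change Jordan forms, so we take $F=\mathbb F_p$. Write
$n_p$ for the largest power of $p$ dividing $n$, and $\overline n$ for the least
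nonnegative residue of $n$ modulo $p$. For a nonzero module
$M=V_{\lambda_1}\oplus\cdots\oplus V_{\lambda_b}$ with all $\lambda_i>0$, put
\[
  \gamma(M)=\gcd(\lambda_1,\dots,\lambda_b)_p .
\]
This is the largest index of a subgroup from which $M$ is induced. We set
$\gamma(0)=\infty$. Our starting point is the following theorem of Glasby,
Praeger and Xia.

\begin{proposition}\label{P:GPX}\textup{\cite[Theorem 2]{GPX}}
If $r,s\geq1$, then $\gamma(V_r\otimes V_s)=\lcm(r,s)_p$.
\end{proposition}

Their proof follows Renaud's algorithm \cite{Ren} for decomposing
$V_r\otimes V_s$. Much less is known about the decompositions of $\Lambda^kV_r$
and $S^kV_r$. Almkvist and Fossum \cite{AF} treated $r\leq p$. Degrees $k<p$ are
covered by Hughes and Kemper \cite{HK} and by Bryant and Johnson \cite{BJ}.
Squares are treated in \cite{Bar,GL,Kor}, and Kouwenhoven \cite{Kou} found
recursions for $r=p^n\pm1$. Symonds \cite{Sym} reduced symmetric powers to
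exterior powers, and Himstedt and Symonds \cite{HS} gave a complete recursion for
$p=2$. For odd $p$ we know of no recursion valid for all $r$ and $k$.

We show that $\gamma$ nevertheless has a closed formula in every case.

\begin{notation}\label{N}
Call a positive integer \emph{special} if it is prime to $p$ and each of its
base-$p$ digits, other than the units digit, is $0$ or $p-1$. Suppose $r\geq1$ and
$0\leq k\leq r$. Call $(r,k)$ \emph{exceptional} if
\[
  r/r_p\text{ is special},\qquad r_p\mid k,\qquad\text{and}\qquad
  \overline{k/r_p}>\overline{r/r_p}.
\]
Put $\eta(0,0)=1$ and
\[
  \eta(r,k)=\begin{cases}
  \bigl(r/\gcd(r,k)\bigr)_p&\text{if $(r,k)$ is not exceptional},\\
  p&\text{if $(r,k)$ is exceptional and $p\mid r$},\\
  (r-\overline r)_p&\text{if $(r,k)$ is exceptional and $p\nmid r$}.
  \end{cases}
\]
\end{notation}

\begin{theorem}\label{T:main}
Suppose $r_i\geq1$ and $0\leq k_i\leq r_i$ for $1\leq i\leq n$. Then
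\[
  \gamma\bigl(\Lambda^{k_1}V_{r_1}\otimes\cdots\otimes\Lambda^{k_n}V_{r_n}\bigr)
  =\lcm\bigl(\eta(r_1,k_1),\dots,\eta(r_n,k_n)\bigr).
\]
\end{theorem}

Since $\eta(r,1)=r_p$, Proposition~\ref{P:GPX} is the case $n=2$, $k_1=k_2=1$.
Symmetric powers can be included as well.

\begin{theorem}\label{T:sym}
Suppose $r\geq1$ and $k\geq0$. Let $q$ be the least power of $p$ with $q\geq r$,
and let $w$ be the largest divisor of $q$ such that $(k\bmod w)\leq q-r$. Then
\[
  \gamma(S^kV_r)=\max\bigl\{\,q/w,\ \eta(q-r,\,k\bmod w)\,\bigr\}.
\]
For a tensor product of exterior and symmetric powers, $\gamma$ is the least
common multiple of its values on the factors.
\end{theorem}

Most of the work lies in deciding when some block size is prime to $p$.

\begin{theorem}\label{T:D}
Let $D(r)$ be the set of those $k$ for which $\Lambda^kV_r$ has a Jordan block of
size prime to $p$. Then $D(pr)=\{pk\mid k\in D(r)\}$. If $p\nmid r$, then
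\[
  D(r)=\begin{cases}
  \{k\mid 0\leq k\leq r,\ \overline k\leq\overline r\}&\text{if $r$ is special},\\
  \{0,1,\dots,r\}&\text{otherwise}.
  \end{cases}
\]
\end{theorem}

These theorems settle the question for exterior and symmetric powers of an
arbitrary unipotent matrix. For instance, expanding the exterior power of a
direct sum gives
\[
  \gamma\bigl(\Lambda^k(V_{r_1}\oplus\cdots\oplus V_{r_n})\bigr)
  =\min_{k_1+\cdots+k_n=k}\ \max_i\ \eta(r_i,k_i),
\]
where $0\leq k_i\leq r_i$. There are no exceptional pairs when $p=2$, and in that
case the theorems could also be extracted from \cite{HS}. The main novelty is for
odd $p$. We do not determine the full Jordan partition of $\Lambda^kV_r$, nor
$\gamma$ for general Schur functors.

Section~\ref{S:Ver} describes a monoidal functor that detects blocks of size prime
to $p$. This functor does not commute with exterior powers, and
Section~\ref{S:red} computes the discrepancy. Theorems~\ref{T:D} and~\ref{T:main}
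are proved in Section~\ref{S:proofs}, and Theorem~\ref{T:sym} in
Section~\ref{S:sym}.

\section{The Verlinde Functor}\label{S:Ver}

Let $\V$ be the Verlinde category, the semisimplification of the category of
$FC_p$-modules; see \cite{Ost}. It is a semisimple rigid symmetric monoidal
category. Its simple objects are $L_1,\dots,L_{p-1}$, each with endomorphism ring
$F$, and $L_1$ is the unit. There is an $F$-linear symmetric monoidal functor
$\Phi$ from $FC_p$-modules to $\V$ with $\Phi V_b=L_b$ for $b<p$ and $\Phi V_p=0$.
We put $L_b=0$ when $b\leq0$ or $b=p$. For $1\leq a,b\leq p$, the decomposition of
$V_a\otimes V_b$ in \cite[Theorem 1]{Ren} gives
\[
  L_a\otimes L_b=\bigoplus_{i=1}^{\min(a,b,p-a,p-b)}L_{|a-b|+2i-1}.
\]
Thus tensor products of nonzero objects are nonzero, and
$L_{p-1}\otimes L_a=L_{p-a}$. Also $L_a\otimes L_b$ is multiplicity-free, and
contains $L_{p-1}$ only if $a+b=p$. Let $N$ be the additive function on objects
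with $N(L_a)=a$ for $1\leq a<p$. With $x_+=\max(x,0)$, we have
\begin{equation}\label{E:N}
  N(L_a\otimes L_b)=\min\{ab,(p-a)(p-b)\}=ab-p(a+b-p)_+ .
\end{equation}

For a cyclic $p$-group $G=\langle g\rangle$, let $\V[G]$ be the category of objects
of $\V$ with a $G$-action. Its objects have the form $\bigoplus_aL_a\otimes W_a$,
where the $W_a$ are $FG$-modules. We identify a module $A$ with $L_1\otimes A$.

Suppose $|G|=pQ$. Let $H=\langle g^Q\rangle$ and $T=g^Q-1=(g-1)^Q$. Define
\[
  \Psi\Bigl(\bigoplus_aL_a\otimes W_a\Bigr)=\bigoplus_aL_a\otimes\Phi(W_a|_H).
\]
This is an $F$-linear symmetric monoidal functor. The group $G$ acts on each $W_a$
by $H$-automorphisms, and so it acts on the right-hand side. On modules, $\Psi$ is
the `OTI functor' of \cite{H+}, where its iteration is also discussed. The next
two lemmas are close to the description of the semisimplification for $C_{p^n}$
in \cite[\S5]{CEO}. We prove what we need.

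For an $FH$-module $A$ and $1\leq b\leq p$, set
\[
  A_b=(\ker T\cap T^{b-1}A)/(\ker T\cap T^bA).
\]
The dimension of $A_b$ is the number of blocks of size $b$ in $A$.

\begin{lemma}\label{L:add}
\textup{(a)} Let $Y$ be an additive functor from $FH$-modules to $\V$. Suppose the
nonzero objects among $Y(V_1),\dots,Y(V_p)$ are simple and pairwise
nonisomorphic. Then $Y(A)\cong\bigoplus_bY(V_b)\otimes A_b$, naturally in $A$.

\textup{(b)} Suppose $s=bQ+s'$ with $0\leq b<p$ and $1\leq s'\leq Q$. For the
$FG$-module $A=V_s$ we have $A_{b+1}\cong V_{s'}$, and $A_b\cong V_{Q-s'}$ if
$b\geq1$. All other $A_i$ are zero.
\end{lemma}

\begin{proof}
(a) Both functors kill every map between two different modules $V_b$, and every
nilpotent endomorphism of $V_b$. Each endomorphism of $V_b$ is a scalar plus a
nilpotent. So the functors agree on the full subcategory of the $V_b$, and hence
everywhere by additivity.

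(b) Write $A=F[t]/(t^s)$ with $t=g-1$, so that $T=t^Q$. Its restriction to $H$ is
$s'V_{b+1}\oplus(Q-s')V_b$. Moreover $A_{b+1}=t^{bQ}A$, and $A_b=t^{s-Q}A/t^{bQ}A$
if $b\geq1$.
\end{proof}

Part (a) with $Y=\Phi$ gives $\Psi A=\bigoplus_bL_b\otimes A_b$. In particular $H$
acts trivially on $\Psi A$, so $\Psi$ maps $\V[G]$ to $\V[G/H]$. By part (b),
\begin{equation}\label{E:Psi}
  \Psi V_s=(L_{b+1}\otimes V_{s'})\oplus(L_b\otimes V_{Q-s'}).
\end{equation}
Iterating $\Psi$ until the group is trivial gives a symmetric monoidal functor
$\Theta\colon\V[G]\to\V$. Since $\Psi W=W$ when $H$ acts trivially on $W$,
enlarging $G$ does not change $\Theta W$.

\begin{lemma}\label{L:Theta}
If $p\mid r$, then $\Theta V_r=0$. If $r$ has base-$p$ expansion $\sum_id_ip^i$
with $d_0\neq0$, then
\begin{equation}\label{E:Theta}
  \Theta V_r=L_{d_0}\otimes\bigotimes_{i\geq1}(L_{d_i+1}\oplus L_{p-d_i})\neq0 .
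\end{equation}
In this case $N(\Theta V_r)=\overline r$ if $r$ is special, and
$N(\Theta V_r)\geq p-1$ otherwise.
\end{lemma}

\begin{proof}
We use induction on $|G|=pQ$, the case $Q=1$ being clear. Let $Q\geq p$, and write
$r=bQ+s'$ as in \eqref{E:Psi}. If $p\mid r$, then $p$ divides $s'$ and $Q-s'$, so
$\Theta V_r=0$. Otherwise the digits of $Q-s'$ arise from those of $s'$ by
$d_0\mapsto p-d_0$ and $d_i\mapsto p-1-d_i$. Hence
$\Theta V_{Q-s'}=L_{p-1}\otimes\Theta V_{s'}$ by induction. Now \eqref{E:Psi} gives
$\Theta V_r=(L_{b+1}\oplus L_{p-b})\otimes\Theta V_{s'}$, which proves
\eqref{E:Theta}.

A digit $d_i\in\{0,p-1\}$ with $i\geq1$ contributes the factor $L_1$. This deals
with special $r$. If $r$ is not special, then $\Theta V_r$ has a summand
$L_e\otimes(L_{d+1}\oplus L_{p-d})$ with $1\leq e<p$ and $1\leq d\leq p-2$. By
\eqref{E:N}, the value of $N$ on this summand is
\[
  \min\{e(d+1),(p-e)(p-d-1)\}+\min\{e(p-d),(p-e)d\}\equiv e\pmod p .
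\]
If either minimum equals its first entry, the sum exceeds $e$, and so is at least
$p+e$. Otherwise the sum is $(p-e)(p-1)\geq p-1$.
\end{proof}

For a power $P$ of $p$, let $M{\downarrow_P}$ be $M$ with $g$ replaced by $g^P$. If
$r=mP+\rho$ with $0\leq\rho<P$, then $g^P-1=(g-1)^P$ shows that
\begin{equation}\label{E:res}
  V_r{\downarrow_P}=\rho V_{m+1}\oplus(P-\rho)V_m .
\end{equation}

\begin{corollary}\label{C:res}
We have $\gamma(M)\leq P$ if and only if $\Theta(M{\downarrow_P})\neq0$. Hence
$\gamma(M\otimes M')=\max\{\gamma(M),\gamma(M')\}$.
\end{corollary}

\begin{proof}
The module \eqref{E:res} has a block of size prime to $p$ exactly when $pP\nmid r$.
So the first claim follows from Lemma~\ref{L:Theta}. The second holds because
restriction and $\Theta$ preserve tensor products.
\end{proof}

The last assertion is equivalent to Proposition~\ref{P:GPX}.

\section{A Reduction Formula for Exterior Algebras}\label{S:red}

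Graded objects of $\V[G]$ are given the Koszul sign rule. A \emph{Hopf algebra}
will be graded, connected, commutative and cocommutative, with finitely many
nonzero degrees. For $W\in\V[G]$, let $\Lambda^kW$ be the image of the
antisymmetrizer $\sum_\sigma\mathrm{sgn}(\sigma)\sigma$ on $W^{\otimes k}$. For
modules this is the usual exterior power. The sum
$\Lambda W=\bigoplus_k\Lambda^kW$ is a Hopf algebra, the Nichols algebra of $W$
placed in degree $1$; see \cite{AS}. We write $(\Lambda W)^{(p)}$ for the same Hopf
algebra with all degrees multiplied by $p$. This is compatible with the sign rule,
since either $p$ is odd or $-1=1$.

We recall three standard properties.
\begin{itemize}
\item[(H1)] In a Hopf algebra $K$, the composite
$(K^1)^{\otimes k}\to K^k\to(K^1)^{\otimes k}$ of product and coproduct is the
antisymmetrizer. So $K\cong\Lambda K^1$ exactly when, for all $k$, the first map is
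onto and the second is injective. The same holds for $(\Lambda K^p)^{(p)}$ when all
degrees in $K$ are multiples of $p$.
\item[(H2)] Consequently $\Lambda(W\oplus W')\cong\Lambda W\otimes\Lambda W'$ and
$(\Lambda W)^*\cong\Lambda(W^*)$, and the primitive part of $\Lambda W$ is $W$.
\item[(H3)] In $\Lambda W$, the composite of coproduct and product
$\Lambda^{i+j}\to\Lambda^i\otimes\Lambda^j\to\Lambda^{i+j}$ is the scalar
$\binom{i+j}{i}$. This property passes to images under $\Psi$ and to Hopf
subalgebras.
\end{itemize}

For $k<p$, both $\Lambda^kW$ and the symmetric power $S^kW$ are images of
idempotents, so they commute with $\Phi$, $\Psi$ and $\Theta$. Let $1\leq a<p$. If
$k\leq a$, then $\Lambda^kV_a$ has dimension prime to $p$. If $k>a$, then the
antisymmetrizer vanishes on $V_a^{\otimes k}$. Therefore $\Lambda^kL_a\neq0$
exactly when $k\leq a$, and $\Lambda^aL_a=L_1$. By (H2), every $X\in\V$ satisfies
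\begin{equation}\label{E:top}
  \Lambda^kX\neq0\quad\Longleftrightarrow\quad 0\leq k\leq N(X).
\end{equation}
For odd $p$, the symmetry acts on $L_{p-1}^{\otimes2}=L_1$ as $-1$, because
$\Lambda^2L_{p-1}\neq0$. Hence $S^kL_a\cong L_{p-1}^{\otimes k}\otimes\Lambda^kL_{p-a}$
for $k<p$, and this is trivially true for $p=2$. In particular
\begin{equation}\label{E:S}
  S^{p-a}L_a=L_{p-1}^{\otimes(p-a)},\qquad S^kL_a=0\quad\text{for }p-a<k<p .
\end{equation}

The aim of this section is the following formula. The appearance of new generators
in degree $p$ after semisimplification has a precedent in \cite{BEEO}, for tilting
modules of $\mathrm{GL}_n$.

\begin{proposition}\label{P:red}
Suppose $1\leq a<p$ and $A$ is an $FG$-module, where $G\neq1$. Then, as graded
objects of $\V[G/H]$,
\[
  \Psi\bigl(\Lambda(L_a\otimes A)\bigr)\cong
  \Lambda(L_a\otimes\Psi A)\otimes(\Lambda Y)^{(p)},
  \qquad\text{where}\quad Y=\bigoplus_{b=1}^pL_{a+b-p}\otimes A_b .
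\]
\end{proposition}

We need the known structure of strict polynomial functors of degree $p$, or
equivalently of modules for the Schur algebra $S(p,p)$; see \cite{Don,Jas}. For
$1\leq j\leq p$, let $\nabla_j$ be the Schur functor of the hook $(p-j+1,1^{j-1})$,
and let $B_j$ be its simple socle. Put $\nabla_{p+1}=B_{p+1}=0$. The functor $B_1$
is the Frobenius twist, so $B_1(A)\cong A$ for modules over $\mathbb F_p$. There
are exact sequences
\begin{gather}
  0\to\nabla_{j+1}\to\Lambda^j\otimes S^{p-j}\to\nabla_j\to0,\label{E:Kos}\\
  0\to B_j\to\nabla_j\to B_{j+1}\to0.\label{E:hook}
\end{gather}
The hooks form one block, and every other partition of $p$ forms a semisimple block
by itself. So each functor of degree $p$ is the direct sum of a functor with
composition factors among the $B_j$, and a projective functor whose character
involves no hook Schur function.

\begin{lemma}\label{L:B}
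For $1\leq j,b\leq p$, the $FC_p$-module $B_j(V_b)$ has at most one nonprojective
Jordan block.
\end{lemma}

\begin{proof}
We work in the stable category of $FC_p$-modules. There the Heller operator
satisfies $\Omega^2\cong\mathrm{id}$ and $\Omega V_1=V_{p-1}$. For $j>b$,
\eqref{E:Kos} gives $\nabla_j(V_b)=0$, and so $B_j(V_b)=0$. By \eqref{E:Kos} and
\eqref{E:S},
\[
  \nabla_b(V_b)=S^{p-b}V_b\simeq\Omega^{p-b}V_1\simeq\Omega^{b-1}V_1 .
\]
For $1\leq j<b$ the module $S^{p-j}V_b$ is projective, since $\Phi$ kills it. Hence
\eqref{E:Kos} yields $\nabla_j(V_b)\simeq\Omega^{j-1}V_1$ for $1\leq j\leq b$.

Let $M_j$ be the projective-free part of $\Omega^{j-1}B_j(V_b)$. For $j\leq b$, the
sequence \eqref{E:hook} gives a distinguished triangle
\[
  M_{j+1}\longrightarrow M_j\overset{f_j}{\longrightarrow}V_1
  \longrightarrow\Omega^{-1}M_{j+1}.
\]
If $f_j\neq0$, then $M_{j+1}\cong\ker f_j$ is a submodule of $M_j$ of codimension
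one. If $f_j=0$, then $M_{j+1}\cong M_j\oplus V_{p-1}$.

Suppose $b<p$. Then $M_1=V_b$ and $M_{b+1}=0$, so the dimension must fall at each of
the $b$ steps. Thus every $M_j$ is a submodule of $V_b$. Suppose $b=p$. Then
$M_1=0$, $M_2=V_{p-1}$ and $M_{p+1}=0$, and the same argument applies from $j=2$. In
both cases each $M_j$ is indecomposable or zero.
\end{proof}

The next lemma is a degree-$p$ instance of the skew Howe duality used in
\cite{MP}. A character calculation suffices.

\begin{lemma}\label{L:Howe}
Suppose $1\leq a<p$, and put $I=L_{p-1}^{\otimes(p-a)}$. Then, naturally in the
vector space $A$,
\[
  \Lambda^p(L_a\otimes A)\cong\bigl(I\otimes B_{p-a+1}(A)\bigr)\oplus
  \bigoplus_{e=1}^{p-1}L_e\otimes R_e(A),
\]
where each $R_e$ is a projective strict polynomial functor.
\end{lemma}

\begin{proof}
Write $\Lambda^p(L_a\otimes A)=\bigoplus_eL_e\otimes U_e(A)$. Each $U_e$ is a strict
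polynomial functor, being the image of the antisymmetrizer on
$\mathrm{Hom}(L_e,L_a^{\otimes p})\otimes A^{\otimes p}$.

Let $\varphi$ be the homomorphism from symmetric functions to the Grothendieck ring
of $\V$ with $\varphi(\mathsf e_k)=[\Lambda^kL_a]$. The Koszul complex is split exact
in degrees $0<k<p$, so $\varphi(\mathsf h_k)=[S^kL_a]$ for $k<p$. By (H2),
$\sum_e[L_e]\,\mathrm{ch}\,U_e$ is the degree-$p$ part of
$\prod_i\sum_k\varphi(\mathsf e_k)x_i^k$. By the dual Cauchy identity, this is
$\sum_{\lambda\vdash p}\varphi(\mathsf s_{\lambda'})\mathsf s_\lambda(x)$. For the
hook $\lambda=(p-j+1,1^{j-1})$ we have
\[
  \mathsf s_{\lambda'}=\sum_{m=p-j+1}^p(-1)^{m-(p-j+1)}\,\mathsf e_m\mathsf h_{p-m}.
\]
By \eqref{E:top} and \eqref{E:S}, $\varphi(\mathsf e_m\mathsf h_{p-m})$ equals $[I]$
if $m=a$, and is zero for the other $m\geq1$. So the hooks contribute
\[
  [I]\sum_{j=p-a+1}^p(-1)^{j-(p-a+1)}\,\mathrm{ch}\,\nabla_j
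  =[I]\,\mathrm{ch}\,B_{p-a+1},
\]
where we used \eqref{E:hook}. A functor with the character of a simple functor is
that simple functor. The block decomposition now gives the result.
\end{proof}

\begin{lemma}\label{L:key}
Suppose $G=H$, $1\leq a<p$ and $1\leq b\leq p$. Then there is an isomorphism of Hopf
algebras
\[
  \Psi\bigl(\Lambda(L_a\otimes V_b)\bigr)\cong
  \Lambda(L_a\otimes L_b)\otimes(\Lambda L_{a+b-p})^{(p)} .
\]
\end{lemma}

\begin{proof}
Let $K$ be the left-hand side, so that $K^1=L_a\otimes L_b$. If we forget the action
of $H$, then $\Lambda(L_a\otimes V_b)$ is $(\Lambda L_a)^{\otimes b}$. Its top degree
is $ab$, and its top component is $L_1$, on which $H$ must act trivially. So $K$ also
has top degree $ab$.

Write $K^1=X\oplus X'$, where $X'$ is the $L_{p-1}$-isotypic part. We first split off
$\Lambda X$. For $1\leq e\leq p-2$, the free graded-commutative algebra on $L_e$ in
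degree $1$ agrees with $\Lambda L_e$ up to degree $e+1<p$. Both vanish in that
degree, so they are equal. Hence $\Lambda X$ is free on $X$. The inclusion $X\to K^1$
therefore extends to an algebra map $\iota\colon\Lambda X\to K$, which is a Hopf map
because $K^1$ is primitive. Applying this to $K^*$ and dualizing extends the
projection $K^1\to X$ to a Hopf map $\pi\colon K\to\Lambda X$. The map $\pi\iota$ is
the identity on generators, so it is the identity.

Commutative and cocommutative Hopf algebras form an additive category, with
convolution as addition and $\otimes$ as direct sum. The idempotent complementary to
$\iota\pi$ has as its image a Hopf subalgebra $Z$, and
\[
  K\cong\Lambda X\otimes Z .
\]
Here $Z^1=X'$, and $Z$ has top degree $ab-N(X)$ by \eqref{E:top}. There are two cases.

\textbf{Case 1.} $a+b\leq p$. By \eqref{E:N}, the top degree of $Z$ is $N(X')$, which
is $0$ or $p-1$. For $1\leq k<p$, the composite $Z^k\to Z^1\otimes Z^{k-1}\to Z^k$ is
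the invertible scalar $k$, by (H3). So the first map is injective and the second is
onto. Induction on $k$ and (H1) give $Z\cong\Lambda X'$. Thus $K\cong\Lambda K^1$, as
required.

\textbf{Case 2.} $c:=a+b-p>0$. Now $X'=0$, and $Z$ has top degree $pc$, where $c<p$.
Since $Z^1=0$, property (H3) shows that $Z^k=0$ whenever $p\nmid k$. For
$1\leq k\leq c$, the composite $Z^{pk}\to Z^p\otimes Z^{pk-p}\to Z^{pk}$ is the scalar
$\binom{pk}{p}\equiv k\not\equiv0\pmod p$. As in Case~1 we obtain
$Z\cong(\Lambda Z^p)^{(p)}$. Then $N(Z^p)=c$ by \eqref{E:top}.

It remains to show that $Z^p$ is simple, for then $Z^p\cong L_c$. Observe that $Z^p$
is the cokernel of the product $(K^1)^{\otimes p}\to K^p$. The product
$(L_a\otimes A)^{\otimes p}\to\Lambda^p(L_a\otimes A)$ is an epimorphism of strict
polynomial functors on each isotypic component. So the inclusion of the projective
summands in Lemma~\ref{L:Howe} lifts through it, naturally in $A$. Put $A=V_b$ and
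apply $\Psi$. The projective summands are then contained in the image of
$(K^1)^{\otimes p}$. Hence $Z^p$ is a quotient of
$I\otimes\Phi\bigl(B_{p-a+1}(V_b)\bigr)$. This object is simple or zero by
Lemma~\ref{L:B}, as $I$ is invertible. Since $Z^p\neq0$, it is simple.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:red}}]
For an $FH$-module $A$, put $K(A)=\Psi(\Lambda(L_a\otimes A))$. This is a functor to
Hopf algebras in $\V$, and it takes direct sums to tensor products. Let $Y(A)$ be the
degree-$p$ primitive part of $K(A)$. Then $Y$ is an additive functor. By
Lemma~\ref{L:key} and (H2), there is an isomorphism of Hopf algebras
\[
  \Lambda(L_a\otimes\Phi A)\otimes\bigl(\Lambda Y(A)\bigr)^{(p)}\longrightarrow K(A)
\]
that is the identity on $L_a\otimes\Phi A$ and on $Y(A)$. These objects generate the
left-hand side, so the isomorphism commutes with every automorphism of $A$.

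Lemma~\ref{L:key} also gives $Y(V_b)=L_{a+b-p}$. The nonzero objects among these are
simple and distinct. By Lemma~\ref{L:add}(a), therefore,
$Y(A)\cong\bigoplus_bL_{a+b-p}\otimes A_b$ naturally in $A$. If $A$ is an
$FG$-module, then $g$ is an $H$-automorphism of $A$. So both isomorphisms are
$G$-equivariant.
\end{proof}

\section{Proofs of Theorems \ref{T:D} and \ref{T:main}}\label{S:proofs}

For sets of integers, $+$ denotes the sumset and $pC=\{pk\mid k\in C\}$. We write
$[0,n]$ for $\{0,1,\dots,n\}$. For $W\in\V[G]$ define
\[
  D(W)=\{k\mid\Theta(\Lambda^kW)\neq0\},\qquad D(a,s)=D(L_a\otimes V_s).
\]
Then $D(W\oplus W')=D(W)+D(W')$ by (H2), and $D(1,r)=D(r)$ by Lemma~\ref{L:Theta}.
The top component of $\Lambda(L_a\otimes V_s)$ is $L_1$, so $\max D(a,s)=as$.

\begin{lemma}\label{L:rec}
Suppose $1\leq a<p$ and $s=bQ+s'$, where $Q$ is a power of $p$, $0\leq b<p$ and
$1\leq s'\leq Q$. Put $u=(s-(p-a)Q)_+$. Then
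\begin{equation}\label{E:rec}
  D(a,s)=R+pD(u),\qquad\text{where}\quad R=\sum_eD(e,s')+\sum_fD(f,Q-s').
\end{equation}
Here $L_e$ and $L_f$ run through the simple summands of $L_a\otimes L_{b+1}$ and
$L_a\otimes L_b$, respectively. For $1\leq s\leq p$ we have
\begin{equation}\label{E:base}
  D(a,s)=[0,N(L_a\otimes L_s)]+p\,[0,(a+s-p)_+].
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{P:red} to $A=V_s$, with $|G|=pQ$. By \eqref{E:Psi},
$D(L_a\otimes\Psi V_s)=R$. Put $c=a+b-p$, so that $c\leq p-2$. By
Lemma~\ref{L:add}(b),
\[
  Y=(L_{c+1}\otimes V_{s'})\oplus(L_c\otimes V_{Q-s'}).
\]
If $c<0$, then $Y=0$ and $u=0$. Otherwise $u=cQ+s'$ and $Y=\Psi V_u$. In this case
$(V_u)_p=0$, so Proposition~\ref{P:red} with $a=1$ gives
$\Psi(\Lambda V_u)\cong\Lambda Y$. In both cases $D(Y)=D(u)$, proving \eqref{E:rec}.
Equation \eqref{E:base} follows from Lemma~\ref{L:key} and \eqref{E:top}.
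\end{proof}

Call a set $[0,\alpha]+p\,[0,\beta]$ with $\alpha\geq1$ and $\beta\geq0$ a
\emph{comb}. A sum of combs is a comb. A comb is an interval if $\alpha\geq p-1$ or
$\beta=0$. Otherwise it omits $p-1$, and consists of the $k\in[0,\alpha+p\beta]$ with
$\overline k\leq\alpha$.

\begin{proof}[Proof of Theorem~\textup{\ref{T:D}}]
We first show that $D(a,ps)=pD(a,s)$ for $1\leq a<p$, by induction on $s$. For $s=1$
this is \eqref{E:base}. For $s\geq2$, choose $Q$ with $Q<s\leq pQ$. Replacing $(s,Q)$
by $(ps,pQ)$ in Lemma~\ref{L:rec} leaves $b$ unchanged and multiplies $s'$, $Q-s'$ and
$u$ by $p$. These three numbers are less than $s$, so induction applies.

Next suppose $p\nmid r$. Since $\Lambda^k$ commutes with $\Theta$ for $k<p$, equation
\eqref{E:top} gives
\[
  D(r)\cap[0,p-1]=\bigl[0,\min\{N(\Theta V_r),p-1\}\bigr].
\]
Together with Lemma~\ref{L:Theta} and $\max D(r)=r$, this shows:
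\begin{itemize}
\item[($*$)] if $p\nmid r$ and $D(r)$ is a comb, then $D(r)$ is the set stated in the
theorem.
\end{itemize}

It therefore suffices to prove that $D(a,s)$ is a comb whenever $1\leq a<p$ and
$p\nmid s$. We use induction on $s$. For $s<p$ this follows from \eqref{E:base}. Let
$s>p$, and apply Lemma~\ref{L:rec} with $Q<s<pQ$. Then $Q\geq p$, and both $s'$ and
$Q-s'$ are prime to $p$ and less than $s$. The sum defining $R$ is nonempty, so $R$ is
a comb by induction. If $D(u)$ is an interval, then $R+pD(u)$ is a comb and we are
done.

Assume that $D(u)$ is not an interval. Then $0<u<s$ and $u\equiv s\pmod p$, so $D(u)$
is a comb by induction. By ($*$), the integer $u$ is special and $u>p$. Moreover,
consecutive elements of $D(u)$ differ by at most $\delta:=p-\overline u$. Now
$u=cQ+s'$, where $c=a+b-p\leq p-2$ is a digit of $u$ other than the units digit. Hence
$c=0$. Thus $b=p-a$ and $u=s'$, and $p<s'<Q$ forces $Q\geq p^2$. Put $t=aQ-s'$. Then
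$t>0$ and $t\equiv\delta\pmod p$, and
\[
  \max R=as-pu=(p-a)t .
\]
We distinguish three cases.
\begin{itemize}
\item If $a\geq2$, then $\max R\geq t>Q>p\delta$.
\item If $a=1$ and $t>\delta$, then $\max R\geq(p-1)(p+\delta)\geq p\delta$.
\item If $a=1$ and $t=\delta$, then $b=p-1$. By \eqref{E:base},
\[
  R=D(p-1,\delta)=[0,p-\delta]+p\,[0,\delta-1].
\]
\end{itemize}
So either $R=[0,n]$ with $n\geq p\delta$, or $R=[0,\alpha]+p\,[0,\beta]$ with
$\alpha\geq1$ and $\beta\geq\delta-1$. In the first situation $R+pD(u)$ is an
interval. In the second, $[0,\beta]+D(u)$ is an interval. In both, $R+pD(u)$ is a comb.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
By Corollary~\ref{C:res} it is enough to prove that $\gamma(\Lambda^kV_r)=\eta(r,k)$.
For a power $P$ of $p$, put $D_P(r)=D(V_r{\downarrow_P})$. By the same corollary,
$\gamma(\Lambda^kV_r)$ is the least $P$ such that $k\in D_P(r)$.

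Write $r=r_pr'$. By Theorem~\ref{T:D}, $D_1(r)=r_pD(r')$. Thus $k\in D_1(r)$ exactly
when $r_p\mid k$ and $(r,k)$ is not exceptional.

Suppose $p\leq P\leq r_p$. Then $V_r{\downarrow_P}=PV_{r/P}$ by \eqref{E:res}, and
$D(r/P)=(r_p/P)D(r')$. The sum of $P$ copies of the comb $D(r')$ is the interval
$[0,Pr']$. Hence $D_P(r)$ consists of the multiples of $r_p/P$ in $[0,r]$.

It follows that $\gamma(\Lambda^kV_r)=r_p/\gcd(r_p,k)$ if $(r,k)$ is not exceptional,
and that $\gamma(\Lambda^kV_r)=p$ if $(r,k)$ is exceptional and $p\mid r$. Both values
equal $\eta(r,k)$.

Finally, suppose $(r,k)$ is exceptional and $p\nmid r$. Then $r$ is special, $r>p$ and
$\overline r<\overline k$. Put $z=(r-\overline r)_p$. For $p\leq P\leq z$ and
$m=(r-\overline r)/P$, equation \eqref{E:res} gives
\[
  V_r{\downarrow_P}=\overline r\,V_{m+1}\oplus(P-\overline r)V_m .
\]
If $P<z$, then $p\mid m$, and $m+1$ is special with units digit $1$. By
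Theorem~\ref{T:D}, elements of $D(m)$ have residue $0$ modulo $p$, and elements of
$D(m+1)$ have residue $0$ or $1$. So elements of $D_P(r)$ have residue at most
$\overline r$, and $k\notin D_P(r)$.

If $P=z$, then $\overline m=p-1$ because $r$ is special. Hence $D(m)=[0,m]$. Since
$D(m+1)$ contains $0$ and $m+1$, we obtain
\[
  D_z(r)\supseteq(m+1)[0,\overline r]+[0,(z-\overline r)m]=[0,r].
\]
Therefore $\gamma(\Lambda^kV_r)=z=\eta(r,k)$.
\end{proof}

\section{Results for Symmetric Powers}\label{S:sym}

We pass from exterior to symmetric powers using the periodicity and reduction
theorems of Symonds. The case $p=2$ is also recorded in \cite[Theorem 1.2]{HS}.

\begin{proposition}\label{P:Sym}\textup{\cite{Sym}}
Let $G$ be a cyclic $p$-group of order $q>1$, with Heller operator $\Omega$. Suppose
$q/p<r\leq q$ and $k\geq0$, and let $j=k\bmod q$. Then $S^kV_r$ and
$\Omega^{-j}\Lambda^jV_{q-r}$ are isomorphic up to direct summands induced from proper
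subgroups.
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{T:sym}}]
The final assertion is Corollary~\ref{C:res}. For a module $A$, let
$E(A)=\{k\mid\gamma(S^kA)=1\}$, and let $\N=\{0,1,2,\dots\}$. Then
$E(A\oplus A')=E(A)+E(A')$. The module $V_m$ is induced from a proper subgroup exactly
when $p\mid m$, and $\Omega$ preserves this condition. So for every power $q'>1$ of
$p$, Proposition~\ref{P:Sym} gives
\begin{equation}\label{E:E}
  E(V_m)=D(q'-m)+q'\N
\end{equation}
whenever $q'/p<m\leq q'$. This also holds for $m=q'/p$. Indeed, $E(V_m)=m\N$ by
\eqref{E:E} with $m$ in place of $q'$ (or trivially if $m=1$), while
$D((p-1)m)=m[0,p-1]$ by Theorem~\ref{T:D}.

Put $t=q-r$. Let $P<q$ be a power of $p$, and write $r=mP+\rho$ and $q'=q/P$ as in
\eqref{E:res}. The block sizes of $V_r{\downarrow_P}$ lie between $q'/p$ and $q'$, and
\[
  V_t{\downarrow_P}=\rho V_{q'-m-1}\oplus(P-\rho)V_{q'-m}.
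\]
Applying \eqref{E:E} to each block gives $E(V_r{\downarrow_P})=D_P(t)+(q/P)\N$. For
$P=q$ this equality is trivial. By Corollary~\ref{C:res} and Theorem~\ref{T:main}, it
follows that
\begin{equation}\label{E:min}
  \gamma(S^kV_r)=\min_{0\leq j\leq\min(k,t)}\
  \max\bigl\{\eta(t,j),\ q/\gcd(q,k-j)\bigr\}.
\end{equation}
Taking $j=j_0:=k\bmod w$ shows that $\gamma(S^kV_r)\leq\max\{\eta(t,j_0),q/w\}$.

Conversely, take any $j$ in \eqref{E:min} and put $v=\gcd(q,k-j)$. Then
$(k\bmod v)\leq j\leq t$, so $v\leq w$. Hence $q/v\geq q/w$ and $j\equiv j_0\pmod v$.
It remains to prove that
\[
  \eta(t,j_0)\leq\max\{\eta(t,j),\,q/v\}.
\]
This is clear if $t=0$. Let $t>0$ and $d=t_p$, so that $pd\leq q$. The value
$\eta(t,j)$ depends only on $j$ modulo $pd$, so we may assume that $v\leq d$.

If $v\nmid j_0$, then $\gcd(d,j)=\gcd(d,j_0)<d$. Neither pair is exceptional, and
$\eta(t,j_0)=\eta(t,j)$. Suppose $v\mid j_0$. If $(t,j_0)$ is not exceptional, then
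$\eta(t,j_0)\leq d/v\leq q/v$. If it is exceptional and $d>1$, then
$\eta(t,j_0)=p\leq q/d\leq q/v$. If it is exceptional and $d=1$, then $v=1$ and
$\eta(t,j_0)\leq q$.
\end{proof}

We close with two examples for $p=3$. The integer $55=(2001)_3$ is special. So
$\gamma(\Lambda^kV_{55})=27$ for every $k\equiv2\pmod3$ with $k\leq55$, and
$\gamma(\Lambda^kV_{55})=1$ for all other $k\leq55$. The integer $28=(1001)_3$ is not
special. So every nonzero $\Lambda^kV_{28}$ has a block of size prime to $3$, even
though $27$ divides $\dim\Lambda^kV_{28}$ whenever $k\equiv2\pmod3$.

\begin{thebibliography}{99}

\bibitem{AF} G. Almkvist and R. Fossum, Decomposition of exterior and symmetric powers
of indecomposable $\mathbb Z/p\mathbb Z$-modules in characteristic $p$ and relations to
invariants, Lecture Notes in Math. 641, Springer, 1978, 1--111.

\bibitem{AS} N. Andruskiewitsch and H.-J. Schneider, Pointed Hopf algebras, in
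\emph{New directions in Hopf algebras}, MSRI Publ. 43, 2002, 1--68.

\bibitem{Bar} M. J. J. Barry, Decomposing tensor products and exterior and symmetric
squares, \emph{J. Group Theory} 14 (2011), 59--82.

\bibitem{BEEO} J. Brundan, I. Entova-Aizenbud, P. Etingof and V. Ostrik,
Semisimplification of the category of tilting modules for $GL_n$, \emph{Adv. Math.} 375
(2020).

\bibitem{BJ} R. M. Bryant and M. Johnson, Adams operations on the Green ring of a cyclic
group of prime-power order, arXiv:0912.1524.

\bibitem{CEO} K. Coulembier, P. Etingof and V. Ostrik, Asymptotic properties of tensor
powers in symmetric tensor categories, arXiv:2301.09804.

\bibitem{Don} S. Donkin, On Schur algebras and related algebras IV: the blocks of the
Schur algebras, \emph{J. Algebra} 168 (1994), 400--429.

\bibitem{GPX} S. P. Glasby, C. E. Praeger and B. Xia, Decomposing modular tensor
products: `Jordan partitions', their parts and $p$-parts, \emph{Israel J. Math.} 209
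(2015), 215--233; arXiv:1403.4685.

\bibitem{GL} R. Gow and T. J. Laffey, On the decomposition of the exterior square of an
indecomposable module of a cyclic $p$-group, \emph{J. Group Theory} 9 (2006), 659--672.

\bibitem{HS} F. Himstedt and P. Symonds, Exterior and symmetric powers of modules for
cyclic 2-groups, \emph{J. Algebra} 410 (2014), 393--420; arXiv:1510.02370.

\bibitem{H+} C. Hone, F. Klein, B. Pauwels, A. Sherman, O. Yacobi and V. L. Zhang,
Semisimplifying categorical Heisenberg actions and periodic equivalences,
arXiv:2509.07377.

\bibitem{HK} I. Hughes and G. Kemper, Symmetric powers of modular representations,
Hilbert series and degree bounds, \emph{Comm. Algebra} 28 (2000), 2059--2088.

\bibitem{Jas} P. Ja\'sniewski, On homological properties of strict polynomial functors of
degree $p$, arXiv:2106.05198.

\bibitem{Kor} M. Korhonen, Decomposition of exterior and symmetric squares in
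characteristic two, arXiv:2101.01365.

\bibitem{Kou} F. M. Kouwenhoven, The $\lambda$-structure of the Green rings of cyclic
$p$-groups, \emph{Proc. Sympos. Pure Math.} 47 (1987), 451--466.

\bibitem{MP} O. Mathieu and G. Papadopoulo, A character formula for a family of simple
modular representations of $GL_n$, \emph{Comment. Math. Helv.} 74 (1999), 280--296.

\bibitem{Ost} V. Ostrik, On symmetric fusion categories in positive characteristic,
arXiv:1503.01492.

\bibitem{Ren} J.-C. Renaud, The decomposition of products in the modular representation
ring of a cyclic group of prime power order, \emph{J. Algebra} 58 (1979), 1--11.

\bibitem{Sym} P. Symonds, Cyclic group actions on polynomial rings, \emph{Bull. London
Math. Soc.} 39 (2007), 181--188.

\end{thebibliography}

\end{document}
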